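\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}

\title[A direct proof of the WIDE principle]{A direct proof of the Weighted Inertia-Dissipation-Energy principle for doubly nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi, B\"ogelein, Marveggio, and Stefanelli proved that solutions of
$\rho u_{tt}+g(u_t)-\Delta u+f(u)=0$ arise as limits of minimizers of
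Weighted Inertia-Dissipation-Energy (WIDE) functionals, and that these
minimizers solve their Euler-Lagrange problem in the strong sense. We give a
short proof of this theorem in which the functionals are never regularized.
Testing with a backward difference quotient bounds the energy of the
minimizers from above. Averaging forward in time bounds the energy of their
limit from below. The two bounds match, and this identifies the nonlinear
damping.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of {\sc De~Giorgi} \cite{DG}, semilinear wave
equations can be solved by minimizing convex functionals of whole
trajectories, weighted by $\e^{-t/\eps}$, and sending $\eps$ to $0$. Proofs
were given in \cite{St} for bounded time intervals and in \cite{ST1} for the
half line. Linear damping is treated in \cite{LS,ST2} and forcing terms in
\cite{MP,TT}. This note is about the \emph{doubly nonlinear} equation
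\begin{equation}\label{wave}
\rho u_{tt}+g(u_t)-\Delta u+f(u)=0\quad\text{in }\Omega\times(0,T),
\end{equation}
where $g=G'$ and $f=F'$ are monotone. Its \emph{Weighted
Inertia-Dissipation-Energy} (WIDE) functional is
\[
I_{\rho\eps}(u)=\int_0^T\!\!\int_\Omega\e^{-t/\eps}\Big(\frac{\eps^2\rho}{2}|u_{tt}|^2
+\eps G(u_t)+\frac12|\nabla u|^2+F(u)\Big)\dx\dt .
\]

{\sc Akagi, B\"ogelein, Marveggio, \& Stefanelli} \cite[Theorem~1]{ABMS}
showed that $I_{\rho\eps}$ has a unique minimizer $u_\eps$, that $u_\eps$ is
the strong solution of the Euler-Lagrange problem, and that subsequences of
$u_\eps$ converge to solutions of \eqref{wave}. This is {\bf
Theorem~\ref{main}} below. The proof in \cite{ABMS}, the only one known to
us, replaces both potentials by Moreau-Yosida approximations, computes the
subdifferential of the resulting functional, and removes the two approximation
parameters in turn. The nonlinearities have to be identified in each of these
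two limits, and a third time in the \emph{causal limit} $\eps\to0$.

We work with $u_\eps$ itself. Since $I_{\rho\eps}$ is differentiable on its
domain, the Euler-Lagrange problem comes from a first variation. The real
difficulty is that the velocity is not an admissible test function, either for
$u_\eps$ or for the limit $u$. In each case, however, only an inequality is
needed, and a one-sided time average delivers it.
\begin{itemize}
\item If $u_\eps$ is continued to negative times by $u_0+tu_1$, then its
\emph{backward} difference quotient, minus $u_1$, is an admissible variation.
Convexity takes care of the three singular terms at once and gives an upper
energy bound (Lemma~\ref{upper}).
\item The \emph{forward} averages of $u$ are regular enough to satisfy an
energy identity. Lower semicontinuity at $t=0$ turns it into a lower energy
bound for $u$ (Lemma~\ref{lower}).
\end{itemize}
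The first bound contains the a priori estimates, and the two together identify
$g(u_t)$. Apart from Rellich's theorem, only elementary functional analysis is
used. The viscous limit $\rho\to0$, which is the subject of a separate theorem
in \cite{ABMS}, is not discussed here.

Several ingredients are borrowed. The multiplier $u_t-u_1$ with an affine time
weight comes from \cite{St}, where it is justified by discretizing the
functional, and it is also used in \cite{LS,ABMS}. In \cite{ST1,ST2}, energy
estimates are obtained from inner variations instead. The representation of
the acceleration by exponential kernels is familiar from \cite{ST2,MP}.
Identifying a monotone damping through an energy relation and the argument of
{\sc Minty} \cite{Mi} goes back to {\sc Lions \& Strauss} \cite{LiS}, and it
is also the strategy of \cite{ABMS}. Lemma~\ref{lower} is a variant of a
classical fact, see \cite{Li,LiS,Str}, and we prove it in full. What we
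contribute is the direct proof of Lemma~\ref{upper} and the resulting removal
of all intermediate problems.

On the \emph{parabolic} side, the method appears in \cite{Il} and has been
developed for doubly nonlinear flows \cite{AS} and in metric spaces
\cite{GQ,RSSS}; see the survey \cite{Sur}. The closest relative of
Lemma~\ref{upper} there is the estimate of {\sc B\"ogelein, Duzaar, \&
Marcellini} \cite{BDM}, who use convexity to compare a minimizer with a
mollification of its own past.

Section~\ref{sec:ass} contains the setting and the statement. The lower energy
bound is proved in Section~\ref{sec:prel}. Section~\ref{sec:EL} deals with the
minimizers and their estimates, and Section~\ref{sec:causal} with the causal
limit.

\section{Assumptions and main result}\label{sec:ass}

Fix $T,\rho>0$, $2\le p<4$, and a bounded Lipschitz domain
$\Omega\subset\R^d$ with $d\in\{2,3\}$. Put $Q=\Omega\times(0,T)$ and
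\[
X=H^1_0(\Omega)\ \subset\ V=L^p(\Omega)\ \subset\ H=L^2(\Omega)\ \subset\ V^*\ \subset\ X^* .
\]
We write $\|\cdot\|$ for the norm of $H$ and $\la\cdot,\cdot\ra$ for all
dualities, and we let $\|u\|_X=\|\nabla u\|$. The exponents $p'=p/(p-1)$ and
$q=2p/(3p-4)$ satisfy
\begin{equation}\label{q}
1<q\le p'\le2,\qquad \frac1q=\frac{p-2}{p}+\frac12 .
\end{equation}
The letter $C$ stands for positive constants that do not depend on $\eps$.

Let $u_0,u_1\in X$. Let $G,F:\R\to[0,\infty)$ be convex and of class $C^1$,
and suppose that $g=G'$ and $f=F'$ satisfy, for all $s,\sigma\in\R$,
\begin{gather}
|s|^p\le C(1+G(s)),\qquad |g(s)|+|f(s)|\le C(1+|s|^{p-1}),\label{growth}\\
|g(s)-g(\sigma)|\le C(1+|s|+|\sigma|)^{p-2}|s-\sigma|.\label{lip}
\end{gather}
Define
\[
\psi(v)=\int_\Omega G(v)\dx\quad(v\in V),\qquad
\phi(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)\dx\quad(u\in X).
\]
By \eqref{growth}, composition with $f$ or $g$ is bounded and continuous from
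$L^p$ to $L^{p'}$, both on $\Omega$ and on $Q$. Hence $\psi\in C^1(V)$ and
$\phi\in C^1(X)$, with derivatives $\mathrm d_V\psi(v)=g(v)$ and
$\partial_X\phi(u)=-\Delta u+f(u)$. Extended by $\infty$ outside $X$, the
functional $\phi$ is lower semicontinuous on $V$.

These hypotheses follow from those of \cite{ABMS}. Indeed, the bounds imposed
there on $\psi$ and on its first two derivatives, evaluated at constant
functions, give $G\ge0$, the conditions on $G$ and $g$ in \eqref{growth}, and
$|G''(s)|\le C(1+|s|^{p-2})$, whence \eqref{lip}. The function $F$ of
\cite{ABMS} is bounded below, so it is nonnegative after adding a constant,
and its derivative has growth $r-1\le p-1$. The further assumption
$u_1\in L^{q'}(\Omega)$ made there is not needed.

The Cauchy problem for \eqref{wave} is
\begin{align}
&\rho u''+\xi+\eta=0\quad\text{in }X^*,\text{ a.e. in }(0,T),\label{P1}\\
&\xi=\mathrm d_V\psi(u'),\quad\eta=\partial_X\phi(u)\quad\text{a.e. in }(0,T),\label{P2}\\
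&u(0)=u_0,\quad u'(0)=u_1.\label{P3}
\end{align}
Let $\cU=W^{1,p}(0,T;V)\cap L^2(0,T;X)$ and
\[
K(u_0,u_1)=\{u\in H^2(0,T;H)\cap\cU:\ u(0)=u_0,\ u'(0)=u_1\}.
\]
The WIDE functional $I_{\rho\eps}:L^p(0,T;V)\to[0,\infty]$ equals
\[
I_{\rho\eps}(u)=\int_0^T\e^{-t/\eps}\Big(\frac{\eps^2\rho}{2}\|u''\|^2+\eps\psi(u')+\phi(u)\Big)\dt
\]
on $K(u_0,u_1)$, and $\infty$ elsewhere. Its Euler-Lagrange problem consists
of \eqref{P2}, \eqref{P3}, and
\begin{align}
&(\rho\eps^2u'''-\eps\xi)'-2\rho\eps u'''+\rho u''+\xi+\eta=0
\quad\text{in }X^*,\text{ a.e. in }(0,T),\label{E1}\\
&u''(T)=0,\quad\eps\rho u'''(T)=\xi(T).\label{E2}
\end{align}

\begin{theorem}[WIDE variational approach]\label{main}
Assume \eqref{growth}--\eqref{lip}.
\begin{itemize}
\item[i)] For every $\eps>0$, the functional $I_{\rho\eps}$ has exactly one
minimizer $u_\eps\in K(u_0,u_1)$.
\item[ii)] Set $\xi_\eps=\mathrm d_V\psi(u_\eps')$,
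$\eta_\eps=\partial_X\phi(u_\eps)$, and $Y=X^*+L^q(\Omega)$. Then
$(u_\eps,\xi_\eps,\eta_\eps)$ lies in
\[
[W^{4,q}(0,T;Y)\cap H^2(0,T;H)\cap\cU]\times
[W^{1,q}(0,T;Y)\cap L^{p'}(0,T;V^*)]\times L^2(0,T;X^*),
\]
and it is the only solution of the Euler-Lagrange problem
\eqref{P2}--\eqref{E2} in this class.
\item[iii)] Every sequence $\eps_k\to0$ has a subsequence along which
$(u_{\eps_k},\xi_{\eps_k},\eta_{\eps_k})$ converges weakly in
\[
[W^{2,p'}(0,T;X^*)\cap\cU]\times L^{p'}(0,T;V^*)\times L^2(0,T;X^*)
\]
to a solution $(u,\xi,\eta)$ of \eqref{P1}--\eqref{P3}.
\end{itemize}
\end{theorem}

Parts i) and ii) are proved in Section~\ref{sec:EL}, and part iii) in
Section~\ref{sec:causal}.

\begin{remark}
In \cite{ABMS} the Cauchy problem is first displayed in $V^*$, but the spaces
in the theorem and the equation obtained in its proof are those above. The
space $X^*$ cannot be replaced by $V^*$. To see this, take $p=2$, $\rho=1$,
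$g(s)=f(s)=s$, $u_1=0$, and $u_0=\sum a_ke_k\in X$ with $\Delta u_0\notin H$,
where $(\lambda_k,e_k)$ are the Dirichlet eigenpairs. The solution is
$u=\sum a_ky_ke_k$, with
$y_k(t)=\e^{-t/2}(\cos\omega_kt+(2\omega_k)^{-1}\sin\omega_kt)$ and
$\omega_k^2=\lambda_k+3/4$. On any set $E\subset(0,T)$ of positive measure,
$\int_Ey_k^2\dt\to\frac12\int_E\e^{-t}\dt>0$, so that
$\int_E\|\Delta u\|^2\dt=\infty$. Thus $\eta(t)\notin V^*$ for a.e.~$t$.
\end{remark}

\section{Preliminary materials}\label{sec:prel}

Let $B$ be a Banach space and $y\in L^s(0,T;B)$, $1\le s<\infty$. We use the
forward and backward Steklov averages
\[
y_h(t)=\frac1h\int_t^{t+h}y(\sigma)\,\mathrm d\sigma,\qquad
y^h(t)=\frac1h\int_{t-h}^{t}y(\sigma)\,\mathrm d\sigma .
\]
The first is considered on $(0,\tau)$, with $\tau<T$ fixed and
$0<h<T-\tau$. The second is considered on $(0,T)$, with $y$ extended by zero
to negative times. Both averages gain one time derivative, do not increase the
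$L^s$ norm, and converge to $y$ in $L^s$ as $h\to0$. They commute with
differentiation on $W^{1,s}(0,T;B)$, provided that $y(0)=0$ in the backward
case.

If $u\in\cU$ and $u(0)=u_0$, then
$\sup_t\|u(t)\|_V\le\|u_0\|_V+C\|u'\|_{L^p(Q)}$. By \eqref{growth}, the
function $\eta=\partial_X\phi(u)$ therefore obeys
\begin{equation}\label{eta}
\|\eta\|_{L^2(0,T;X^*)}\le C\big(1+\|u\|_{L^2(0,T;X)}+\|u'\|_{L^p(Q)}^{p-1}\big).
\end{equation}
For such $u$ and any $\xi\in L^{p'}(0,T;V^*)$, we define
\[
\cE(u,\xi)=\int_0^T\Big(\frac\rho2\|u'-u_1\|^2+\phi(u)
+(T-t)\big(\la\xi,u'-u_1\ra-\la\eta,u_1\ra\big)\Big)\dt .
\]
A formal test of \eqref{P1} with $(T-t)(u'-u_1)$ would give
$\cE(u,\xi)=T\phi(u_0)$. The next lemma is the half of this identity that we
need. It assumes no relation between $\xi$ and $u'$.

\begin{lemma}[Lower energy bound]\label{lower}
Let $u\in W^{2,p'}(0,T;X^*)\cap\cU$ and $\xi\in L^{p'}(0,T;V^*)$ satisfy
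\eqref{P1} and \eqref{P3}, with $\eta=\partial_X\phi(u)$. Then
$\cE(u,\xi)\ge T\phi(u_0)$.
\end{lemma}

\begin{proof}
Fix $\tau<T$. We have $u_h\in H^1(0,\tau;X)\cap H^2(0,\tau;H)$ and
\[
\rho u_h''+\xi_h+\eta_h=0,\qquad
\eta_h=\partial_X\phi(u_h)+r_h,\quad\text{where }r_h=(f(u))_h-f(u_h).
\]
We may thus test with $u_h'-u_1$ and apply the chain rule:
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac\rho2\|u_h'-u_1\|^2+\phi(u_h)\Big)
+\la\xi_h,u_h'-u_1\ra-\la\eta_h,u_1\ra+\la r_h,u_h'\ra=0 .
\]
Multiply by $\tau-t$, integrate by parts, and discard the initial kinetic
term, which is nonnegative. This gives
\begin{multline*}
\int_0^\tau\Big(\frac\rho2\|u_h'-u_1\|^2+\phi(u_h)\\
+(\tau-t)\big(\la\xi_h,u_h'-u_1\ra-\la\eta_h,u_1\ra+\la r_h,u_h'\ra\big)\Big)\dt
\ge\tau\phi(u_h(0)).
\end{multline*}
The left side passes to the limit $h\to0$, because the following convergences
are strong: $u_h\to u$ in $W^{1,p}(0,\tau;V)\cap L^2(0,\tau;X)$,
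$\eta_h\to\eta$ in $L^2(0,\tau;X^*)$, and $\xi_h\to\xi$, $r_h\to0$ in
$L^{p'}(0,\tau;V^*)$. On the right, $u_h(0)\to u_0$ in $V$, so that
$\liminf_{h\to0}\phi(u_h(0))\ge\phi(u_0)$. Finally, let $\tau\to T$.
\end{proof}

\section{Existence of solutions to the Euler-Lagrange problem}\label{sec:EL}

In this section $\eps$ is fixed. For $u\in K(u_0,u_1)$, the symbols $\xi$ and
$\eta$ are defined by \eqref{P2}. By \eqref{growth} and \eqref{eta}, they
belong to $L^{p'}(0,T;V^*)$ and $L^2(0,T;X^*)$, respectively.

\subsection{Minimization of the WIDE functional}

The set $K(u_0,u_1)$ is the translate by $u_0+tu_1$ of the reflexive Banach
space $\cZ=K(0,0)$, normed as a subspace of $H^2(0,T;H)\cap\cU$. On this set
$I_{\rho\eps}$ is continuous, strictly convex, and coercive, by \eqref{growth}.
It therefore has a unique minimizer, which proves Theorem~\ref{main}.i.

Again by \eqref{growth}, $I_{\rho\eps}$ is differentiable along $\cZ$. Since
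it is convex, $u\in K(u_0,u_1)$ is the minimizer if and only if
\begin{equation}\label{weak}
\int_0^T\e^{-t/\eps}\big(\eps^2\rho\la u'',v''\ra+\eps\la\xi,v'\ra+\la\eta,v\ra\big)\dt=0
\qquad\text{for all }v\in\cZ .
\end{equation}

\subsection{Euler-Lagrange equation}

It is enough to require \eqref{weak} for $v\in\cZ\cap H^2(0,T;X)$. Indeed,
any $v\in\cZ$ is the limit in $\cZ$ of its double averages $(v^h)^h$, which
have this regularity. Such test functions are exactly those of the form
$v(t)=\int_0^t(t-s)y(s)\ds$ with $y\in L^2(0,T;X)$. By Fubini's theorem,
\eqref{weak} is then equivalent to
\begin{equation}\label{int}
\eps^2\rho\,\e^{-t/\eps}u''(t)=-\int_t^T\e^{-s/\eps}\big(\eps\xi(s)+(s-t)\eta(s)\big)\ds
\quad\text{in }X^*,\text{ for a.e. }t .
\end{equation}

Let $u$ be the minimizer. Then \eqref{int} shows that
$u''\in W^{1,p'}(0,T;X^*)$ and that
\begin{equation}\label{int2}
u''(T)=0,\qquad
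\eps\,\e^{-t/\eps}\big(\eps\rho u'''-\rho u''-\xi\big)(t)=\int_t^T\e^{-s/\eps}\eta(s)\ds .
\end{equation}
In particular, $\eps\rho u'''-\xi\in W^{1,p'}(0,T;X^*)$. Evaluating
\eqref{int2} at $T$ gives \eqref{E2}, and differentiating it gives \eqref{E1}.

By \eqref{lip}, \eqref{q}, and H\"older's inequality,
\[
\Big\|\frac{\xi-\xi(\cdot-h)}{h}\Big\|_{L^q(\Omega\times(h,T))}
\le C\big(1+\|u'\|_{L^p(Q)}\big)^{p-2}\|u''\|_{L^2(Q)} .
\]
Since $q>1$, it follows that $\xi\in W^{1,q}(0,T;L^q(\Omega))$. Hence
$u'''\in W^{1,q}(0,T;Y)$, and the triple $(u,\xi,\eta)$ has the asserted
regularity.

Conversely, take a solution of \eqref{P2}--\eqref{E2} in the class of
Theorem~\ref{main}.ii. Then $u\in K(u_0,u_1)$. Multiplying \eqref{E1} by
$\e^{-t/\eps}$ and integrating twice from $T$, with the help of \eqref{E2}, we
recover \eqref{int2} and then \eqref{int}. So $u$ satisfies \eqref{weak} and
is the minimizer. This proves Theorem~\ref{main}.ii.

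\subsection{A priori estimates}

Let $u=u_\eps$. The substitution $v=\e^{t/\eps}z$ removes the weight from
\eqref{weak}:
\begin{equation}\label{weak2}
\int_0^T\big(\rho\la u'',z+2\eps z'+\eps^2z''\ra+\la\xi,z+\eps z'\ra+\la\eta,z\ra\big)\dt=0
\qquad\text{for all }z\in\cZ .
\end{equation}

\begin{lemma}[Upper energy bound]\label{upper}
Let $w=u'-u_1$. For every $a\ge T$,
\begin{multline}\label{up}
\int_0^T\Big(\frac\rho2\|w\|^2+\phi(u)+(a+\eps-t)\la\xi,w\ra-(a+2\eps-t)\la\eta,u_1\ra\Big)\dt\\
\le(a+2\eps)\big(\phi(u_0)+\eps\psi(u_1)\big).
\end{multline}
\end{lemma}

\begin{proof}
Set $u(t)=u_0+tu_1$ for $t<0$, and write $D_hy(t)=(y(t)-y(t-h))/h$ for
$0<h<T$. The extended function has the regularity of $H^2(0,T;H)\cap\cU$ on
the whole of $(-T,T)$. Consequently
\[
w^h=D_hu-u_1\in\cZ,\qquad (w^h)'=D_hu',\qquad (w^h)''=D_hu''.
\]
Let $\theta(t)=a+2\eps-t>0$ and take $z=\theta w^h$ in \eqref{weak2}. Since
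\begin{align*}
z+\eps z'&=(\theta-\eps)w^h+\eps\theta D_hu',\\
z+2\eps z'+\eps^2z''&=(\theta-2\eps)w^h+2\eps(\theta-\eps)D_hu'+\eps^2\theta D_hu'',
\end{align*}
we obtain $S_h+R_h=0$, where
\begin{align*}
S_h&=\int_0^T\theta\big(\eps^2\rho\la u'',D_hu''\ra+\eps\la\xi,D_hu'\ra+\la\eta,D_hu\ra\big)\dt,\\
R_h&=\int_0^T\big(\rho(a-t)\la u'',w^h\ra+2\eps\rho(\theta-\eps)\la u'',D_hu'\ra
+(\theta-\eps)\la\xi,w^h\ra-\theta\la\eta,u_1\ra\big)\dt .
\end{align*}

Put $L=\frac{\eps^2\rho}{2}\|u''\|^2+\eps\psi(u')+\phi(u)\ge0$. As the three
terms of $L$ are convex, the bracket in $S_h$ is at least $D_hL$. Therefore
\begin{align*}
S_h\ge\int_0^T\theta D_hL\dt
&=\int_0^{T-h}L\dt+\frac1h\int_{T-h}^T\theta L\dt-\frac1h\int_{-h}^0\theta(t+h)L(t)\dt\\
&\ge\int_0^{T-h}\phi(u)\dt-\frac{\theta(0)}h\int_{-h}^0\big(\eps\psi(u_1)+\phi(u_0+tu_1)\big)\dt .
\end{align*}
As $h\to0$, the last line tends to
$\int_0^T\phi(u)\dt-\theta(0)(\eps\psi(u_1)+\phi(u_0))$.

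In $R_h$ we can pass to the limit, because $w^h\to w$ in $L^p(0,T;V)$ and
$D_hu'\to u''$ in $L^2(0,T;H)$. The limit of the second term is nonnegative.
Since $u''=w'$ and $w(0)=0$, the limit of the first term is
\[
\rho\int_0^T(a-t)\la w',w\ra\dt=\frac\rho2(a-T)\|w(T)\|^2+\frac\rho2\int_0^T\|w\|^2\dt
\ge\frac\rho2\int_0^T\|w\|^2\dt .
\]
Inserting these bounds into $S_h+R_h=0$ yields \eqref{up}.
\end{proof}

Assume now that $\eps\le1$, and set
$N=1+\|u\|_{L^2(0,T;X)}^2+\|u'\|_{L^p(Q)}^p$. We use \eqref{up} with $a=T+1$.
Then $1\le a+\eps-t\le T+2$, and $\la\xi,w\ra\ge\psi(u')-\psi(u_1)$ by
convexity. Together with \eqref{growth}, \eqref{eta}, and $p'\le2$, this gives
\[
N\le C+C\int_0^T\big(\phi(u)+\psi(u')\big)\dt
\le C+C\|\eta\|_{L^2(0,T;X^*)}\le CN^{1/p'} .
\]
Thus $N\le C$, and \eqref{growth} and \eqref{eta} bound $\xi$ and $\eta$.
Next, \eqref{int} expresses $-\rho u''$ as the sum of convolutions of $\xi$
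and $\eta$ with the kernels $\eps^{-1}\e^{-s/\eps}$ and
$\eps^{-2}s\,\e^{-s/\eps}$. Both have integral $1$ over $s>0$, so Young's
inequality gives
\[
\rho\|u''\|_{L^{p'}(0,T;X^*)}\le\|\xi\|_{L^{p'}(0,T;X^*)}+\|\eta\|_{L^{p'}(0,T;X^*)} .
\]
Altogether,
\begin{equation}\label{bounds}
\|u_\eps\|_{W^{2,p'}(0,T;X^*)}+\|u_\eps\|_{\cU}+\|\xi_\eps\|_{L^{p'}(0,T;V^*)}
+\|\eta_\eps\|_{L^2(0,T;X^*)}\le C .
\end{equation}
Finally, we use \eqref{up} with $a=T$. By \eqref{bounds}, it implies
\begin{equation}\label{up2}
\cE(u_\eps,\xi_\eps)\le T\phi(u_0)+C\eps .
\end{equation}

\section{The causal limit}\label{sec:causal}

By \eqref{bounds} and reflexivity, a subsequence of
$(u_{\eps_k},\xi_{\eps_k},\eta_{\eps_k})$ converges weakly to some
$(u,\xi,\eta)$ in the space of Theorem~\ref{main}.iii. We drop the index $k$.
For fixed $z\in C_c^\infty(0,T;X)$, the terms of \eqref{weak2} that carry a
factor $\eps$ vanish in the limit, and we obtain \eqref{P1}.

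\subsubsection*{Initial conditions}
The maps $u\mapsto u(0)$ and $u\mapsto u'(0)$ are linear and continuous from
$W^{2,p'}(0,T;X^*)$ to $X^*$. Hence \eqref{P3} is preserved in the weak limit.

\subsubsection*{Identification of the nonlinearities}
The functions $u_\eps$ are bounded in $H^1(Q)$. This space embeds compactly in
$L^p(Q)$, since $d+1\le4$ and $p<4$. Therefore $f(u_\eps)\to f(u)$ in
$L^{p'}(Q)$, and $\eta=-\Delta u+f(u)=\partial_X\phi(u)$.

Lemma~\ref{lower} now applies to $(u,\xi)$. Combined with \eqref{up2}, it gives
\begin{equation}\label{match}
\limsup_{\eps\to0}\cE(u_\eps,\xi_\eps)\le T\phi(u_0)\le\cE(u,\xi).
\end{equation}
In $\cE$, the part $\int_0^T(\frac\rho2\|u'-u_1\|^2+\phi(u))\dt$ is weakly
lower semicontinuous on $\cU$, and the terms $\la\xi_\eps,u_1\ra$ and
$\la\eta_\eps,u_1\ra$ pass to the weak limit. What remains of \eqref{match} is
\[
\limsup_{\eps\to0}\int_0^T(T-t)\la\xi_\eps,u_\eps'\ra\dt\le\int_0^T(T-t)\la\xi,u'\ra\dt .
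\]
As $g$ is monotone, for every $y\in L^p(Q)$ we deduce that
\begin{equation}\label{minty}
\begin{aligned}
0&\le\limsup_{\eps\to0}\int_0^T(T-t)\la\xi_\eps-g(y),u_\eps'-y\ra\dt\\
&\le\int_0^T(T-t)\la\xi-g(y),u'-y\ra\dt .
\end{aligned}
\end{equation}
Choose $y=u'-sz$ with $z\in L^p(Q)$ and $s>0$, divide by $s$, and let $s\to0$.
We find that $\int_0^T(T-t)\la\xi-g(u'),z\ra\dt\ge0$ for all $z$. Hence
$\xi=g(u')$, and Theorem~\ref{main} is proved.\qed

\begin{remark}
The convergence $u_\eps\to u$ is strong in $H^1(Q)$. Indeed, \eqref{minty}
with $y=u'$ and the monotonicity of $g$ show that
$\int_0^T(T-t)\la\xi_\eps,u_\eps'\ra\dt$ converges to
$\int_0^T(T-t)\la\xi,u'\ra\dt$. Moreover, $F(u_\eps)\to F(u)$ in $L^1(Q)$.
Then \eqref{match} says that the upper limit of
$\int_0^T(\rho\|u_\eps'-u_1\|^2+\|\nabla u_\eps\|^2)\dt$ does not exceed the
same integral for $u$. Together with weak convergence, this gives the claim.
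\end{remark}

\begin{thebibliography}{99}

\bibitem{ABMS} G.~Akagi, V.~B\"ogelein, A.~Marveggio, U.~Stefanelli,
Weighted Inertia-Dissipation-Energy approach to doubly nonlinear wave
equations, arXiv:2401.08856 (2024).

\bibitem{AS} G.~Akagi, U.~Stefanelli, Weighted energy-dissipation functionals
for doubly nonlinear evolution, \emph{J. Funct. Anal.} 260 (2011), 2541--2578.

\bibitem{BDM} V.~B\"ogelein, F.~Duzaar, P.~Marcellini, Existence of
evolutionary variational solutions via the calculus of variations,
\emph{J. Differential Equations} 256 (2014), 3912--3942.

\bibitem{DG} E.~De Giorgi, Conjectures concerning some evolution problems,
\emph{Duke Math. J.} 81 (1996), 255--268.

\bibitem{GQ} M.~Gobbino, F.~Quattrocchi, On the elliptic regularization of
maximal slope curves, arXiv:2611.08377 (2026).

\bibitem{Il} T.~Ilmanen, Elliptic regularization and partial regularity for
motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no.~520.

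\bibitem{LS} M.~Liero, U.~Stefanelli, Weighted inertia-dissipation-energy
functionals for semilinear equations, \emph{Boll. Unione Mat. Ital.} (9) 6
(2013), 1--27.

\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{LiS} J.-L.~Lions, W.~A.~Strauss, Some non-linear evolution equations,
\emph{Bull. Soc. Math. France} 93 (1965), 43--96.

\bibitem{MP} E.~Mainini, D.~Percivale, On the weighted inertia-energy approach
to forced wave equations, \emph{J. Differential Equations} 385 (2024),
121--154.

\bibitem{Mi} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{RSSS} R.~Rossi, G.~Savar\'e, A.~Segatti, U.~Stefanelli, Weighted
Energy-Dissipation principle for gradient flows in metric spaces,
\emph{J. Math. Pures Appl.} 127 (2019), 1--66.

\bibitem{ST1} E.~Serra, P.~Tilli, Nonlinear wave equations as limits of convex
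minimization problems: proof of a conjecture by De Giorgi, \emph{Ann. of
Math.} 175 (2012), 1551--1574.

\bibitem{ST2} E.~Serra, P.~Tilli, A minimization approach to hyperbolic Cauchy
problems, \emph{J. Eur. Math. Soc.} 18 (2016), 2019--2044.

\bibitem{St} U.~Stefanelli, The De Giorgi conjecture on elliptic
regularization, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 1377--1394.

\bibitem{Sur} U.~Stefanelli, The Weighted Inertia-Energy-Dissipation
Principle, arXiv:2407.20933 (2024).

\bibitem{Str} W.~A.~Strauss, On continuity of functions with values in various
Banach spaces, \emph{Pacific J. Math.} 19 (1966), 543--551.

\bibitem{TT} L.~Tentarelli, P.~Tilli, An existence result for dissipative
nonhomogeneous hyperbolic equations via a minimization approach,
\emph{J. Differential Equations} 266 (2019), 5185--5208.

\end{thebibliography}

\end{document}
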